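\documentclass[preprint,12pt]{elsarticle}
\usepackage{amsmath,amsthm,amssymb}
\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{dfn}{Definition}[section]
\theoremstyle{remark}
\newtheorem{rem}{Remark}[section]
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\SSS}{\mathsf{S}}
\newcommand{\sss}{\mathsf{s}}
\newcommand{\yy}{\mathsf{y}}
\newcommand{\XX}{\mathsf{X}}
\newcommand{\dd}{\mathsf{d}}
\newcommand{\cc}{\mathsf{c}}
\newcommand{\bx}{\mathbf{x}}
\newcommand{\bz}{\mathbf{z}}
\newcommand{\E}{\mathcal{E}}
\newcommand{\D}{\mathcal{D}}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\dv}{\operatorname{div}}

\begin{document}
\begin{frontmatter}
\title{Dynamical universality for determinantal random point fields is equivalent to rigidity}
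\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A determinantal random point field that is a limit of $n$-particle ensembles has two candidate dynamics: the limit of the $n$-particle diffusions, and the infinite-dimensional stochastic differential equation (ISDE) given by its logarithmic derivative. We prove that the first solves the second whenever the field is number rigid, in every dimension and for every smoothly convergent sequence of determinantal ensembles. For analytic kernels with real or holomorphic approximations, this holds for all diffusion coefficients if and only if the field is rigid up to one particle. For translation invariant kernels the condition is exactly number rigidity. For truncated unitary matrices, the limit dynamics preserve the Bergman field but do not solve its ISDE.
\end{abstract}
\end{frontmatter}

\section{Introduction}\label{s:1}

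Let $S$ be a connected open subset of $\R^d$. The determinantal random point field $\mu$ with Hermitian kernel $K$ is the probability measure on the configuration space $\SSS$ over $S$ with correlation functions
\begin{equation}\label{:11}
\rho^k(x_1,\ldots,x_k)=\det[K(x_i,x_j)]_{1\le i,j\le k}.
\end{equation}
In random matrix theory such fields are limits of $n$-particle systems $\mu^n$ with labeled density $|\Psi_n|^2$, where
\begin{equation}\label{:12}
\Psi_n(x_1,\ldots,x_n)=\frac1{\sqrt{n!}}\det[u_{n,k}(x_j)]_{1\le j,k\le n}
\end{equation}
and $u_{n,1},\ldots,u_{n,n}$ are orthonormal in $L^2(S,dx)$. The kernel of $\mu^n$ is $K_n(x,y)=\sum_k u_{n,k}(x)\overline{u_{n,k}(y)}$, and $K_n$ converges to $K$.

Each $\mu^n$ has natural reversible dynamics. Fix a smooth function $a>0$ on $S$, which we call the mobility, and set $\dd^n=\nabla_{x_1}\log|\Psi_n|^2$. The particles solve the stochastic differential equation (SDE)
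\begin{equation}\label{:13}
dX^i_t=\sqrt{a(X^i_t)}\,dB^i_t+\tfrac12\{\nabla a(X^i_t)+a(X^i_t)\,\dd^n(X^i_t,\XX^{i*}_t)\}\,dt,
\end{equation}
where $\XX^{i*}_t=\sum_{j\ne i}\delta_{X^j_t}$. The expected limit is the ISDE
\begin{equation}\label{:14}
dX^i_t=\sqrt{a(X^i_t)}\,dB^i_t+\tfrac12\{\nabla a(X^i_t)+a(X^i_t)\,\dd^\mu(X^i_t,\XX^{i*}_t)\}\,dt,
\end{equation}
where $\dd^\mu$ is the logarithmic derivative of $\mu$. For the hard edge of the Laguerre ensemble and $a=1$, \eqref{:14} is the Bessel ISDE of Honda and Osada \cite{HO},
\[
dX^i_t=dB^i_t+\Big\{\frac{\alpha}{2X^i_t}+\sum_{j\ne i}\frac1{X^i_t-X^j_t}\Big\}dt .
\]
We speak of \emph{dynamical universality} when the limits of \eqref{:13} solve \eqref{:14}, an equation that does not depend on the approximating sequence. Our aim is to determine the fields for which this is true.

The answer is a static property. Following Ghosh and Peres \cite{GP}, $\mu$ is number rigid if the configuration outside a relatively compact set determines the number of particles inside. We prove that number rigidity implies dynamical universality. No interaction potential, integrable structure or estimate of $K_n$ at infinity is needed. We also prove a converse, and we show that universality fails for a classical matrix ensemble.

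\bigskip

The ISDE \eqref{:14} was solved for the sine and Ginibre fields in \cite{O12,O13} and for the Bessel field in \cite{HO}. For strong solutions see \cite{Tsai,OT}. In \cite{O12,HO}, $\dd^\mu$ is obtained from $\dd^n$ through bounds on the force exerted by distant particles, proved separately for each model. Bufetov, Dymov and Osada \cite{BDO} computed $\dd^\mu$ for integrable kernels on $\R$. S.~Osada \cite{SO} recently showed that a logarithmic derivative and a non-explosion condition suffice to construct labeled weak solutions on $\R^d$.

The passage from \eqref{:13} to \eqref{:14} was studied by Kawamoto and Osada. In \cite{KO18} they proved convergence under quantitative assumptions on the drifts. In \cite{KO22}, from which we take the term dynamical universality, they replaced these by convergence of correlation functions, a capacity condition and uniqueness for the limit. There the finite systems are cut off to growing windows. We treat the full system \eqref{:13}, in which distant particles may keep information that the limiting configuration does not contain. A related effect out of equilibrium, in one dimension, is studied in \cite{AL}. As far as we know, no necessary and sufficient condition has been given before.

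Our argument rests on one identity. Condition the complex drift $\nabla_{x_1}\Psi_n/\Psi_n$ on the particles in a window. The mean of its conditional standard deviation is an infinitesimal Hellinger affinity between the field and its two-point Palm measure (Lemma \ref{l:52} and \eqref{:61}). Rigidity makes these two measures singular, so no part of the drift is lost in the limit. When a part is lost, we detect it with test functions of bounded Dirichlet energy.

Several ingredients are known. Rigidity implies singularity of Palm measures of different orders \cite{G16,BQ}; see also \cite{OS}. Martingales of conditional kernels appear in \cite{BQS}. The relation between a determinantal field and the underlying fermionic state is studied in \cite{Ne,Ol}. The finite-particle form of the bound \eqref{:25} is an inequality of Hoffmann-Ostenhof type \cite{HH}. We use resolvent norms as in \cite{KV}, and convergence in varying $L^2$ spaces as in \cite{KS}.

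\bigskip

Section \ref{s:2} contains the definitions and the main results, Theorems \ref{t:21}--\ref{t:24}. Section \ref{s:3} derives the two dynamical theorems from the two static ones. Section \ref{s:4} constructs the logarithmic derivative. Theorem \ref{t:23} is proved in Section \ref{s:5} and Theorem \ref{t:24} in Section \ref{s:6}. Two analytic lemmas are deferred to Sections \ref{s:7} and \ref{s:8}.

\section{Set up and main results}\label{s:2}

We give $\SSS$ the vague topology. For $\sss=\sum_i\delta_{s_i}$ we write $\la\varphi,\sss\ra=\sum_i\varphi(s_i)$ and $\pi_A\sss=\sss(\cdot\cap A)$. A \emph{window} is a relatively compact Borel subset of $S$, and a \emph{ball} is an open ball with closure in $S$. A function of $\sss$, or of $(x,\sss)$, is \emph{local} if it depends on $\sss$ only through $\pi_W\sss$ for some window $W$. We fix open windows $W_m\uparrow S$ with $\overline{W}_m\subset W_{m+1}$.

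The reduced Campbell measure $\mu^{[k]}$ on $S^k\times\SSS$ is defined by
\[
\int F\,d\mu^{[k]}=\int\sum_{i_1,\ldots,i_k\text{ distinct}}F\Big(s_{i_1},\ldots,s_{i_k},\ \sss-\sum_{l=1}^k\delta_{s_{i_l}}\Big)\,\mu(d\sss).
\]
An $\R^d$-valued function $\dd^\mu\in L^1_{\rm loc}(\mu^{[1]})$ is the logarithmic derivative of $\mu$ if
\begin{equation}\label{:21}
\int\nabla_xf\,d\mu^{[1]}=-\int f\,\dd^\mu\,d\mu^{[1]}\quad\text{for all }f\in C_0^\infty(S)\otimes C_b(\SSS).
\end{equation}

Let $n$ run through an infinite set of integers. We use two assumptions.

\medskip\noindent\textbf{(A.1)} The functions $u_{n,k}$ are smooth, and $K_n\to K$ locally uniformly on $S\times S$ together with all derivatives.

\smallskip\noindent\textbf{(A.2)} $K$ is real analytic on $S\times S$, and one of the following holds.
\begin{itemize}
\item[(R)] All $u_{n,k}$ are real valued.
\item[(H)] $S\subset\C^{d/2}$, and for each $n$ there is a smooth $\omega_n>0$ such that all $u_{n,k}/\omega_n$ are holomorphic.
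\end{itemize}
Under (A.1) we have $0\le K\le1$ as an operator, so $\mu$ exists \cite{Sos}. The limit $K$ need not be a projection.

\begin{dfn}
We call $\mu$ \emph{almost rigid} if for each open window $B$ there is a measurable function $N$ of $\pi_{B^c}\sss$ such that $\sss(B)\in\{N,N+1\}$ $\mu$-a.s. It is \emph{number rigid} if one can always take $\sss(B)=N$.
\end{dfn}

Particles may collide or reach $\partial S$, so we formulate both equations for unlabeled paths. For $\varphi\in C_0^\infty(S)$ and a vector field $\psi(x,\sss)$, put
\[
b^\varphi[\psi](\sss)=\frac12\sum_i\big\{\dv(a\nabla\varphi)(s_i)+a(s_i)\nabla\varphi(s_i)\cdot\psi(s_i,\sss-\delta_{s_i})\big\}.
\]
Set $b_n^\varphi=b^\varphi[\dd^n]$ and $b^\varphi=b^\varphi[\dd^\mu]$. Theorem \ref{t:23} shows that $\dd^\mu$ exists under (A.1).

\begin{dfn}
A continuous $\SSS$-valued process $\XX$, with $\XX_t$ of law $\mu$ for all $t$, is an \emph{equilibrium solution} of \eqref{:14} if for each $\varphi\in C_0^\infty(S)$
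\begin{equation}\label{:22}
M^\varphi_t=\la\varphi,\XX_t\ra-\la\varphi,\XX_0\ra-\int_0^tb^\varphi(\XX_u)\,du
\end{equation}
is a martingale with quadratic variation $\int_0^t\la a|\nabla\varphi|^2,\XX_u\ra\,du$.
\end{dfn}

This is the relation that It\^o's formula gives for \eqref{:14}. For the finite system, consider
\[
\E^n(F,F)=\frac12\int\sum_ia(x_i)|\nabla_iF|^2\,|\Psi_n|^2\,d\bx
\]
on smooth functions of finitely many linear statistics $\la\varphi,\sss\ra$, $\varphi\in C_0^\infty(S)$. Integration by parts shows that it is the form of a symmetric operator on $L^2(\mu^n)$, so it is closable. Its closure $(\E^n,\D^n)$ is a regular, strongly local Dirichlet form on a compact set of configurations with at most $n$ points, and $1\in\D^n$. Let $L_n$ be its generator and $\XX^n$ the associated diffusion started from $\mu^n$ \cite{FOT}. Then $L_n\la\varphi,\cdot\ra=b_n^\varphi$, and $\XX^n$ is an equilibrium solution of \eqref{:13}.

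\begin{thm}\label{t:21}
Assume \textup{(A.1)}. For each mobility, the laws of $\XX^n$ are tight in $C([0,\infty);\SSS)$, and each limit point is stationary and reversible with marginal $\mu$.

\noindent\textup{(1)} If $\mu$ is almost rigid, then for every mobility every limit point is an equilibrium solution of \eqref{:14}.

\noindent\textup{(2)} If \textup{(A.2)} holds and $\mu$ is not almost rigid, then there is a mobility for which no limit point is an equilibrium solution of \eqref{:14}.
\end{thm}

\begin{rem}
(1) The sine, Airy, Bessel and Ginibre fields are number rigid \cite{G15,Bu,GP}, so part (1) applies to all their approximations satisfying (A.1). In the Bessel case this covers every $\alpha>-1$. By \cite{GL}, it also applies to Fourier projections onto finite unions of bounded intervals and to finite sums of Landau levels.

(2) We do not prove uniqueness or strong existence for \eqref{:14}, and we treat only equilibrium initial data. When the equilibrium solution is unique in law, part (1) gives convergence of the whole sequence.

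(3) Analyticity cannot simply be omitted in part (2). Let $K=\frac12\sum_k\phi_k\otimes\phi_k$ on $\R$, where the $\phi_k$ are disjoint translates of a normalized smooth bump. This field is not almost rigid. Take $u_{n,k}=(\phi_k+\phi_{n,k}')/\sqrt2$, with disjoint bumps $\phi'_{n,k}$ escaping to infinity. Then the particles do not interact, and $\dd^n=\dd^\mu$ on each window for large $n$.
\end{rem}

The mobility constructed in part (2) decays quickly. The next result shows that the failure also occurs for a canonical mobility. Let $S$ be the unit disc, $\alpha>0$, and
\begin{equation}\label{:23}
\begin{gathered}
|\Psi_n|^2\propto\prod_{i<j}|z_i-z_j|^2\prod_i(1-|z_i|^2)^{\alpha-1},\\
K(z,w)=\frac{\alpha}{\pi}\,\frac{\{(1-|z|^2)(1-|w|^2)\}^{(\alpha-1)/2}}{(1-z\bar w)^{\alpha+1}}.
\end{gathered}
\end{equation}
For integer $\alpha$, $\mu^n$ describes the eigenvalues of an $n\times n$ corner of a Haar unitary matrix of size $n+\alpha$ \cite{ZS}. The limit $\mu$ is the Bergman field. For $\alpha=1$ it is the zero set of the i.i.d.\ Gaussian power series \cite{PV}, which is not rigid \cite{HS}.

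\begin{thm}\label{t:22}
Consider \eqref{:23} with the mobility $a(z)=(1-|z|^2)^2$ of hyperbolic Brownian motion. No limit point of $\XX^n$ is an equilibrium solution of \eqref{:14}.
\end{thm}

\bigskip

To state the static results we need convergence with respect to varying measures. Let $(\nu^n,\nu)$ be either $(\mu^n,\mu)$, or $(\mu^{n,[1]},\mu^{[1]})$ restricted to $B\times\SSS$ for a ball $B$. By Lemma \ref{l:41}, $\nu^n\to\nu$ in total variation on each window.

A sequence $f_n$, bounded in $L^2(\nu^n)$, converges \emph{weakly} to $f$ if $\int f_ng\,d\nu^n\to\int fg\,d\nu$ for all bounded local $g$. For $p=1,2$, a sequence $f_n$ converges \emph{strongly in $L^p$} to $f$ if for each $\varepsilon>0$ there is a bounded local $g$ with
\[
\|f-g\|_{L^p(\nu)}<\varepsilon,\qquad\limsup_n\|f_n-g\|_{L^p(\nu^n)}<\varepsilon .
\]
One may take $g$ continuous. By a diagonal argument, every $f\in L^p(\nu)$ is a strong limit. Strong convergence in $L^2$ is equivalent to weak convergence together with convergence of the norms, and it makes $|f_n|^2$ uniformly integrable.

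Let $\cc^n=\nabla_{x_1}\Psi_n/\Psi_n$, regarded as a function on $S\times\SSS$, so that $\dd^n=2\re\cc^n$. We write $\|\cdot\|_B$ for the $L^2$ norm on $B\times\SSS$, with respect to $\mu^{n,[1]}$ or $\mu^{[1]}$ as appropriate. Put $\tau(x)=\nabla_x\cdot\nabla_yK(x,y)|_{y=x}$.

\begin{thm}\label{t:23}
Assume \textup{(A.1)}, and let $B$ be any ball.

\noindent\textup{(1)} On $B\times\SSS$, $|\cc^n|^2$ is uniformly integrable, and $\cc^n$ converges weakly to a function $\cc$ that depends only on $K$. The logarithmic derivative of $\mu$ is $\dd^\mu=2\re\cc$, and
\begin{equation}\label{:25}
\Delta(B):=\int_B\tau\,dx-\|\cc\|_B^2\ge0 .
\end{equation}
\textup{(2)} If $\Delta(B)=0$, then $\dd^n\to\dd^\mu$ strongly in $L^2$ on $B\times\SSS$.

\noindent\textup{(3)} $\|\dd^n\|_B^2-\|\dd^\mu\|_B^2$ converges to $4\Delta(B)$ under \textup{(R)}, and to $2\Delta(B)$ under \textup{(H)}.
\end{thm}

\begin{thm}\label{t:24}
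Assume \textup{(A.1)} and consider the following conditions.
\begin{itemize}
\item[\textup{(i)}] $\mu$ is almost rigid.
\item[\textup{(ii)}] $\mu^{[2]}$ and $dx\,dx'\times\mu$ are mutually singular.
\item[\textup{(iii)}] $\Delta(B)=0$ for every ball $B$.
\end{itemize}
Then \textup{(i)}$\Rightarrow$\textup{(ii)}$\Rightarrow$\textup{(iii)}. If $K$ is real analytic, the three are equivalent. If in addition $\mu$ is invariant and ergodic under a group of diffeomorphisms of $S$, they are equivalent to number rigidity.
\end{thm}

\begin{rem}
(1) Fields with kernel $K(x,y)=k(x-y)$ are ergodic under translations \cite{Sos}. For them, under (A.1) and (A.2), dynamical universality for all mobilities is equivalent to number rigidity.

(2) For a real analytic kernel satisfying (R), almost rigidity is equivalent to the equality of Fisher information and kinetic energy,
\[
\int_{B\times\SSS}|\dd^\mu|^2\,d\mu^{[1]}=4\int_B\tau\,dx\quad\text{for all balls }B.
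\]

(3) The word ``almost'' is needed in general, as the kernel $\frac12u\otimes u$ with $\|u\|_2=1$ shows.
\end{rem}

\section{Proof of Theorems \ref{t:21} and \ref{t:22}}\label{s:3}

In this section we take Theorems \ref{t:23} and \ref{t:24} for granted. Write $K[\bx;\bx']=\det[K(x_i,x'_j)]$. For $\bx,\bx'\in S^k$ with $k\le n$,
\begin{equation}\label{:31}
K_n[\bx;\bx']=\frac{n!}{(n-k)!}\int_{S^{n-k}}\Psi_n(\bx,\bz)\overline{\Psi_n(\bx',\bz)}\,d\bz .
\end{equation}
Differentiating this identity and using (A.1), we get, for each window $W$ and multi-indices $\gamma_1,\ldots,\gamma_k$,
\begin{equation}\label{:32}
\sup_n\int\sum_{i_1,\ldots,i_k\text{ distinct}}\ \prod_{l=1}^k1_W(x_{i_l})\,\big|\partial_{i_1}^{\gamma_1}\cdots\partial_{i_k}^{\gamma_k}\Psi_n\big|^2\,d\bx<\infty .
\end{equation}
In particular, all moments of $\sss(W)$ under $\mu^n$ are bounded in $n$.

\begin{lem}\label{l:31}
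Let $\varphi\in C_0^\infty(S)$.

\noindent\textup{(1)} $b_n^\varphi$ is bounded in $L^2(\mu^n)$ and converges weakly to $b^\varphi\in L^2(\mu)$.

\noindent\textup{(2)} If $\psi_n\to\psi$ strongly in $L^1$ on finitely many balls covering the support of $\varphi$, then $b^\varphi[\psi_n]\to b^\varphi[\psi]$ strongly in $L^1$.
\end{lem}

\begin{proof}
Let $v=a\nabla\varphi$ and
\begin{equation}\label{:33}
\widetilde\Psi_n=\sum_j\{v(x_j)\cdot\nabla_j+\tfrac12\dv v(x_j)\}\Psi_n .
\end{equation}
Then $b_n^\varphi=\re(\widetilde\Psi_n/\Psi_n)$. Only particles in the support of $\varphi$ contribute to \eqref{:33}. Hence the Schwarz inequality and \eqref{:32} bound $\widetilde\Psi_n$ in $L^2(d\bx)$.

If $g$ is bounded and local, so is $(x,\sss)\mapsto g(\sss+\delta_x)v(x)$. Theorem \ref{t:23} (1) therefore gives $\int g\,b_n^\varphi\,d\mu^n\to\int g\,b^\varphi\,d\mu$. The $L^2$ bound passes to the limit by duality.

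For (2), note that $\|b^\varphi[\psi]-b^\varphi[\psi']\|_{L^1(\mu^n)}\le\frac12\int|v||\psi-\psi'|\,d\mu^{n,[1]}$, and likewise for $\mu$. If $\psi'$ is bounded and local, then $b^\varphi[\psi']$ is local and is bounded by a multiple of $\sss(\operatorname{supp}\varphi)$. It can thus be truncated with an error that is small uniformly in $n$.
\end{proof}

\noindent\emph{Proof of tightness and of Theorem \ref{t:21} \textup{(1)}.}
Let $M^{n,\varphi}$ be the martingale \eqref{:22} of $\XX^n$. Stationarity, the Burkholder inequality and Lemma \ref{l:31} give
\[
E|M^{n,\varphi}_t-M^{n,\varphi}_s|^4\le C|t-s|^2,\qquad E\Big|\int_s^tb_n^\varphi(\XX^n_u)\,du\Big|^2\le C|t-s|^2 .
\]
By Kolmogorov's criterion, $\la\varphi,\XX^n\ra$ is tight. A suitable countable family of such linear statistics embeds $\SSS$ as a closed subset of $\R^{\mathbb N}$, so $\XX^n$ is tight. Stationarity and reversibility pass to the limit, and the marginal is $\mu$.

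Suppose that $\mu$ is almost rigid, and that $\XX^n\to\XX$ in law along a subsequence. Theorems \ref{t:23} and \ref{t:24} and Lemma \ref{l:31} (2) show that $b_n^\varphi\to b^\varphi$ strongly in $L^1$. Replace $b_n^\varphi$ and $b^\varphi$ by one bounded continuous function. By stationarity, this changes the time integrals in \eqref{:22} by an arbitrarily small amount in $L^1$, uniformly on bounded intervals. Hence $(\XX^n,M^{n,\varphi})\to(\XX,M^\varphi)$ in law. The fourth moments are bounded, so the martingale property and the formula for the quadratic variation pass to the limit. \qed

\bigskip

For the converse we need two lemmas. We say that $a$ is \emph{complete} if there are $\zeta_k\in C_0^\infty(S)$ with $0\le\zeta_k\le1$, $\zeta_k\to1$ pointwise, and $\sup a|\nabla\zeta_k|^2\to0$.

\begin{lem}\label{l:32}
Let $a$ be complete. Let $F$ be a bounded symmetric function that is smooth on $\{\Psi_n\ne0\}$ and satisfies $\int\sum_ia(x_i)|\nabla_iF|^2|\Psi_n|^2d\bx<\infty$. Then $F\in\D^n$, and $\E^n(F,F)$ is half of this integral.
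\end{lem}

\begin{proof}
Symmetrized products $\varphi_1(x_1)\cdots\varphi_n(x_n)$ are polynomials in linear statistics. Hence all symmetric functions in $C_0^\infty(S^n)$ belong to $\D^n$.

Let $\chi$ be smooth, with $\chi=0$ on $[0,1]$ and $\chi=1$ on $[2,\infty)$. The function $F\chi(|\Psi_n|/\varepsilon)\prod_i\zeta_k(x_i)$ is symmetric and lies in $C_0^\infty(S^n)$. We have
\[
|\nabla\chi(|\Psi_n|/\varepsilon)|^2|\Psi_n|^2\le C\,1_{\{0<|\Psi_n|\le2\varepsilon\}}|\nabla\Psi_n|^2 .
\]
So these functions converge to $F$ in $L^2(\mu^n)$ and in energy, as $\varepsilon\to0$ and then $k\to\infty$.
\end{proof}

\begin{lem}\label{l:33}
Suppose that $\XX^n$ converges in law, along a subsequence, to an equilibrium solution of \eqref{:14}. Let $f_n\to b^\varphi$ strongly in $L^2$. Let $F_n\in\D^n$ have $\E^n(F_n,F_n)+\|F_n\|^2_{L^2(\mu^n)}$ bounded. Then, along the subsequence,
\begin{equation}\label{:34}
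\int F_n\,(b_n^\varphi-f_n)\,d\mu^n\to0 .
\end{equation}
\end{lem}

\begin{proof}
Write $(\cdot,\cdot)$ for the inner product of $L^2(\mu^n)$. Put $\Phi=\la\varphi,\cdot\ra$, $h_n=b_n^\varphi-f_n$ and $R_n=(1-L_n)^{-1}$. Then $h_n\to0$ weakly, and $R_nb_n^\varphi=R_n\Phi-\Phi$. For bounded continuous $g$,
\[
(g,R_nh_n)=\int_0^\infty e^{-t}E\big[g(\XX^n_0)\{\Phi(\XX^n_t)-\Phi(\XX^n_0)-f_n(\XX^n_t)\}\big]\,dt .
\]
By strong convergence of $f_n$ and stationarity, the right-hand side converges to the same expression with $\XX$ and $b^\varphi$. This limit equals $\int_0^\infty e^{-t}E[g(\XX_0)M^\varphi_t]\,dt=0$.

Since $R_nh_n$ is bounded in $L^2(\mu^n)$, approximation gives $(\Phi,R_nh_n)\to0$ and $(f_n,R_nh_n)\to0$. Therefore
\[
(h_n,R_nh_n)=(\Phi,R_nh_n)-(\Phi,h_n)-(f_n,R_nh_n)\to0 .
\]
With $\E^n_1=\E^n+(\cdot,\cdot)$, we conclude that
\[
|(F_n,h_n)|^2=|\E_1^n(F_n,R_nh_n)|^2\le\E_1^n(F_n,F_n)\,(h_n,R_nh_n)\to0 .\qedhere
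\]
\end{proof}

\noindent\emph{Proof of Theorem \ref{t:21} \textup{(2)}.}
By Theorem \ref{t:24} there is a ball $B$ with $\Delta(B)>0$. We may assume $\overline B\subset W_1$.

We first choose the mobility. It will equal $1$ on $B$, so for $\varphi\in C_0^\infty(B)$ the function \eqref{:33} is formed with $v=\nabla\varphi$. By the Schwarz inequality and \eqref{:32} with $k\le3$, there are constants $C_m$, independent of $n$ and $\varphi$, such that
\[
\int\sum_i1_{W_m}(x_i)\{|\nabla_i\widetilde\Psi_n|^2+|\nabla_i\Psi_n|^2\}\,d\bx\le C_m(1+\|\varphi\|_{C^3}^2).
\]
Take a smooth $a>0$, equal to $1$ on $B$, such that $\sum_{m\ge2}C_m\sup_{W_m\setminus W_{m-1}}a<\infty$. By making $a$ smaller outside $B$, we may also make it complete.

Suppose that $\XX^n$ converges to an equilibrium solution along a subsequence, and restrict $n$ to it. Fix $\varphi\in C_0^\infty(B)$ and $f_n$ as in Lemma \ref{l:33}. Put $w_n=\widetilde\Psi_n/\Psi_n$, so that $\re w_n=b_n^\varphi$. For real $\theta\in C_0^\infty(\C)$,
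\[
|\nabla_i\theta(w_n)|^2|\Psi_n|^2\le C_\theta\{|\nabla_i\widetilde\Psi_n|^2+|\nabla_i\Psi_n|^2\},
\]
because $\Psi_n\nabla_iw_n=\nabla_i\widetilde\Psi_n-w_n\nabla_i\Psi_n$ and $\theta$ has bounded support. By Lemma \ref{l:32} and the choice of $a$, \eqref{:34} applies to $F_n=\theta(w_n)$. It also holds for $F_n=\theta(f_n)$, since $\theta(f_n)$ converges strongly and $b_n^\varphi-f_n\to0$ weakly.

The pairs $(w_n,f_n)$ are bounded in $L^2(\mu^n)$. Any limit in law $(w,f)$ is square integrable and, by the preceding paragraph, satisfies
\[
E[f\mid w]=\re w,\qquad E[\re w\mid f]=f .
\]
Hence $E(\re w)^2=E[f\re w]=Ef^2$, and so $\re w=f$. Thus $b_n^\varphi-f_n\to0$ in probability.

Choose $\psi_n\to\dd^\mu$ strongly in $L^2$ on $B\times\SSS$. Lemma \ref{l:31} (2) gives $\|f_n-b^\varphi[\psi_n]\|_{L^1(\mu^n)}\to0$. Consequently, for every $\varphi\in C_0^\infty(B)$,
\begin{equation}\label{:35}
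\sum_i\nabla\varphi(s_i)\cdot(\dd^n-\psi_n)(s_i,\sss-\delta_{s_i})\to0\quad\text{in probability under }\mu^n .
\end{equation}

Given $\varepsilon>0$, cover $B$, up to a set of volume $\varepsilon$, by finitely many closed cubes $Q$. Choose them so that each lies in an open cube $Q'\subset B$ of diameter at most $\varepsilon$. Consider the pairs $(x,\sss)$ with $x\in B$ for which $x$ is not covered, or $\sss$ has a point within distance $\varepsilon$ of $x$. They have $\mu^{n,[1]}$-measure $O(\varepsilon)$, uniformly in $n$.

For each $Q$ and each coordinate vector $e$, apply \eqref{:35} to a function $\varphi\in C_0^\infty(Q')$ with $\nabla\varphi=e$ on $Q$. Outside the exceptional pairs, the sum has a single term. It follows that $\dd^n-\psi_n\to0$ in measure on $B\times\SSS$. The squares are uniformly integrable, so $\|\dd^n\|_B\to\|\dd^\mu\|_B$. This contradicts Theorem \ref{t:23} (3). \qed

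\bigskip

\noindent\emph{Proof of Theorem \ref{t:22}.}
The ensemble \eqref{:23} is given by the functions
\[
u_k(z)=\kappa_kz^k(1-|z|^2)^{(\alpha-1)/2},\qquad\kappa_k^2=\frac{\Gamma(k+\alpha+1)}{\pi\,\Gamma(\alpha)\,k!},\qquad0\le k<n .
\]
Condition (A.1) holds, and $u_n\to0$ locally uniformly with all derivatives. The mobility is complete, because the hyperbolic metric is complete.

Let $\Psi_n'$ be the determinant \eqref{:12} with $u_{n-1}$ replaced by $u_n$. Then
\begin{equation}\label{:36}
\Big(\sum_jz_j\Big)\Psi_n=t_n\Psi_n',\qquad t_n=\Big(\frac n{n+\alpha}\Big)^{1/2}.
\end{equation}
Put $P=\re\sum_jz_j$. By \eqref{:36}, $\|P\|_{L^2(\mu^n)}\le1$. The functions $(\Psi_n\pm\Psi_n')/\sqrt2$ are again of the form \eqref{:12}, and their kernels converge to $K$. Hence, for real bounded local $g$, Lemma \ref{l:41} gives
\[
4\int gP\,d\mu^n=t_n\int g\,\{|\Psi_n+\Psi'_n|^2-|\Psi_n-\Psi'_n|^2\}\,d\bx\to0 .
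\]
That is, $P\to0$ weakly. On the other hand, $\E^n(P,P)=\frac12\int a(z)K_n(z,z)\,dz\le\alpha/2$.

Fix a nonzero $\varphi\in C_0^\infty(S)$. Let $\xi=a\,\partial\varphi/\partial(\re z)$, $Y=\la\xi,\sss\ra$ and $F_n=P\tanh Y$. Since $P^2|\Psi_n|^2\le|\Psi_n'|^2$, the energies $\E^n(F_n,F_n)$ are bounded. Lemma \ref{l:32} gives $F_n\in\D^n$.

Let $f_n\to b^\varphi$ strongly in $L^2$. Then $\int F_nf_n\,d\mu^n\to0$, because $f_n\tanh Y$ converges strongly and $P\to0$ weakly. Moreover,
\begin{align*}
\int F_nb_n^\varphi\,d\mu^n&=-\E^n(F_n,\la\varphi,\cdot\ra)\\
&=-\frac12\int Y\tanh Y\,d\mu^n-\frac12\int P\,\frac{\la a\nabla\xi\cdot\nabla\varphi,\sss\ra}{\cosh^2Y}\,d\mu^n .
\end{align*}
The last integral tends to $0$ for the same reason. So the left-hand side of \eqref{:34} converges to $-\frac12\int Y\tanh Y\,d\mu$. This is nonzero, because $Y$ has variance $\frac12\iint|\xi(z)-\xi(w)|^2|K(z,w)|^2dz\,dw>0$. By Lemma \ref{l:33}, no limit point is an equilibrium solution. \qed

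\section{Logarithmic derivative of determinantal random point fields}\label{s:4}

For a window $W$, let $\lambda_W=\sum_{k\ge0}dy_1\cdots dy_k/k!$ be the Lebesgue--Poisson measure on finite configurations in $W$. For such a configuration $\yy$, enumerated as $\mathbf y$, and for $\bx,\bx'\in S^l$, define
\begin{equation}\label{:41}
J_W(\bx,\bx'|\yy)=\sum_{m=0}^\infty\frac{(-1)^m}{m!}\int_{W^m}K[(\bx,\mathbf y,\bz);(\bx',\mathbf y,\bz)]\,d\bz .
\end{equation}
We abbreviate $J_W(\bx|\yy)=J_W(\bx,\bx|\yy)$, and write $J_W(\yy)$ when $l=0$. By inclusion and exclusion, $J_W(\yy)$ is the density of $\pi_W\sss$ under $\mu$ with respect to $\lambda_W$. Likewise, $J_W(\bx|\yy)$ is the density of $(\bx,\pi_W\sss)$ under $\mu^{[l]}$ with respect to $d\bx\,\lambda_W$. Define $J_W^n$ in the same way from $K_n$.

\begin{lem}\label{l:41}
Assume \textup{(A.1)}.

\noindent\textup{(1)} $J^n_W\to J_W$, together with all derivatives in $\bx,\bx'$. The convergence is locally uniform in $\bx,\bx'$ and is dominated by a function in $L^1(\lambda_W)$.

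\noindent\textup{(2)} $J_W(\cdot,\cdot|\yy)$ is a smooth positive semidefinite kernel. It is real analytic if $K$ is.

\noindent\textup{(3)} For $W\subset W'$,
\begin{equation}\label{:42}
\begin{aligned}
\int J_{W'}(\bx,\bx'|\yy+\mathsf z)\,\lambda_{W'\setminus W}(d\mathsf z)&=J_W(\bx,\bx'|\yy),\\
\int J_W(\bx,\bx'|\yy)\,\lambda_W(d\yy)&=K[\bx;\bx'].
\end{aligned}
\end{equation}
These identities may be differentiated in $\bx$ and $\bx'$.

\noindent\textup{(4)} For $\bx\in S^l$,
\begin{equation}\label{:43}
\det[J_W(x_i,x_j|\yy)]_{1\le i,j\le l}=J_W(\yy)^{l-1}J_W(\bx|\yy).
\end{equation}
\end{lem}

\begin{proof}
By Hadamard's inequality, a determinant of size $k$ in \eqref{:41} is bounded by $C^kk^{k/2}$ on compact sets, uniformly in $n$. The same holds for any fixed derivative of it. This gives (1) and smoothness. If $K$ is analytic, the bound holds on complex neighborhoods of compact sets, which gives analyticity.

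Let $k=l+\yy(W)$. Expanding $\prod_j(1-1_W(z_j))$ and using \eqref{:31}, we get
\begin{equation}\label{:44}
J^n_W(\bx,\bx'|\yy)=\frac{n!}{(n-k)!}\int_{(S\setminus W)^{n-k}}\Psi_n(\bx,\mathbf y,\bz)\overline{\Psi_n(\bx',\mathbf y,\bz)}\,d\bz
\end{equation}
for $k\le n$, while $J^n_W=0$ for $k>n$. Positivity and \eqref{:42} follow for $J^n_W$, and then for $J_W$ by (1).

For (4), replace $K$ by $tK$ with $t<1$. Fredholm's formula for minors writes \eqref{:41} as $\det(1-tK_W)\,L[(\bx,\mathbf y);(\bx',\mathbf y)]$. Here $K_W$ is the restriction of $K$ to $L^2(W)$, and $L$ is the resolvent kernel. Then \eqref{:43} is Sylvester's determinant identity for $L$. Let $t\uparrow1$.
\end{proof}

For $l=1$, set
\[
g_W(x|\yy)=\nabla_xJ_W(x,x'|\yy)\big|_{x'=x},\qquad T_W(x|\yy)=\nabla_x\cdot\nabla_{x'}J_W(x,x'|\yy)\big|_{x'=x}.
\]
Positivity gives
\begin{equation}\label{:45}
D_W(x|\yy):=J_W(x|\yy)\,T_W(x|\yy)-|g_W(x|\yy)|^2\ge0 .
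\end{equation}
In particular $g_W=0$ where $J_W(x|\yy)=0$. Define $\cc_W(x,\sss)=g_W(x|\pi_W\sss)/J_W(x|\pi_W\sss)$. The objects $g^n_W$, $T^n_W$, $D^n_W$ and $\cc^n_W$ are defined from $J^n_W$.

\begin{lem}\label{l:42}
On each ball $B$, $\cc_{W_m}$ converges in $L^2(\mu^{[1]})$ to a function $\cc$ with $\|\cc\|_B^2\le\int_B\tau\,dx$. Moreover, $2\re\cc$ is the logarithmic derivative of $\mu$.
\end{lem}

\begin{proof}
By \eqref{:42}, $\cc_{W_m}$ is a martingale under $\mu^{[1]}$ for the filtration $\sigma(x,\pi_{W_m}\sss)$. By \eqref{:45} and \eqref{:42},
\[
\|\cc_W\|_B^2\le\int_B\int T_W\,d\lambda_W\,dx=\int_B\tau\,dx .
\]
This proves the first assertion. Since $\nabla_xJ_W(x|\yy)=2\re g_W(x|\yy)$, integration by parts in $x$ gives \eqref{:21} for $f=\varphi(x)g(\sss)$ with $g$ bounded and local. It extends to all bounded measurable $g$ by the monotone class theorem.
\end{proof}

\section{Finite particle approximations and proof of Theorem \ref{t:23}}\label{s:5}

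Fix a ball $B$, and let $W$ be one of the windows $W_m$. The next lemma is proved in Section \ref{s:7}.

\begin{lem}\label{l:51}
$\displaystyle\lim_{M\to\infty}\sup_n\int_{B\times\SSS}1_{\{|\cc^n|>M\}}|\cc^n|^2\,d\mu^{n,[1]}=0$.
\end{lem}

Let $E^n_W$ be the conditional expectation given $(x,\pi_W\sss)$ under $\mu^{n,[1]}$ on $B\times\SSS$. Since $\nabla\Psi_n=0$ a.e.\ on $\{\Psi_n=0\}$, formula \eqref{:44} gives
\begin{equation}\label{:51}
E^n_W[\cc^n]=\cc^n_W,\qquad\sigma_{n,W}^2:=E^n_W\big[|\cc^n-\cc^n_W|^2\big]=\frac{D^n_W(x|\pi_W\sss)}{J^n_W(x|\pi_W\sss)^2}.
\end{equation}
It also gives $\|\cc^n\|_B^2\to\int_B\tau\,dx$. By Lemma \ref{l:51}, the functions $|\cc^n_W|^2$ and $\sigma_{n,W}^2$ are uniformly integrable, uniformly in both $n$ and $W$.

On $\{J_W(x|\yy)>0\}$ we have $|g^n_W|^2/J^n_W\to|g_W|^2/J_W$, and this convergence is dominated, since $|g^n_W|^2/J^n_W\le T^n_W$. The complementary set has $\mu^{n,[1]}$-measure tending to $0$, so it contributes nothing in the limit. The same argument applies to real parts. Hence
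\begin{equation}\label{:52}
\begin{gathered}
\|\cc^n_W\|_B\to\|\cc_W\|_B,\qquad\|\re\cc^n_W\|_B\to\|\re\cc_W\|_B,\\
\|\cc^n-\cc^n_W\|_B^2\to\int_B\tau\,dx-\|\cc_W\|_B^2 .
\end{gathered}
\end{equation}

\noindent\emph{Proof of Theorem \ref{t:23}.}
Let $\psi$ be a bounded function of $(x,\pi_W\sss)$ that vanishes for $x\notin B$. By \eqref{:51} and Lemma \ref{l:41},
\[
\int\psi\,\cc^n\,d\mu^{n,[1]}=\iint\psi\,g^n_W\,d\lambda_W\,dx\to\iint\psi\,g_W\,d\lambda_W\,dx=\int\psi\,\cc\,d\mu^{[1]} .
\]
Together with Lemmas \ref{l:42} and \ref{l:51}, this proves (1). If $\Delta(B)=0$, then $\|\cc^n\|_B\to\|\cc\|_B$. So $\cc^n\to\cc$ strongly in $L^2$, which proves (2).

Under (R), $\cc^n$ and $\cc$ are real, and (3) is immediate. Under (H), $\cc^n$ is the sum of $\nabla\log\omega_n(x)$ and a vector whose two components in each complex coordinate have the form $(h,ih)$. The first term cancels in $\cc^n-\cc^n_W$, so $|\cc^n-\cc^n_W|^2=2|\re(\cc^n-\cc^n_W)|^2$. By orthogonality and \eqref{:52},
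\[
\lim_n\|\re\cc^n\|_B^2=\frac12\Big(\int_B\tau\,dx-\|\cc_W\|_B^2\Big)+\|\re\cc_W\|_B^2 .
\]
Letting $W\uparrow S$ proves (3). \qed

\bigskip

The following lemma expresses the vanishing of $\Delta(B)$ in a form that can be compared with Palm measures. Put
\[
H_W(x)=\int\sqrt{D_W(x|\yy)}\,\lambda_W(d\yy).
\]

\begin{lem}\label{l:52}
We have $\lim_n\int_{B\times\SSS}\sigma_{n,W}\,d\mu^{n,[1]}=\int_BH_W\,dx$. Moreover, $\Delta(B)=0$ if and only if $\int_BH_{W_m}\,dx\to0$.
\end{lem}

\begin{proof}
By \eqref{:51}, the integral of $\sigma_{n,W}$ is $\int_B\int\sqrt{D^n_W}\,d\lambda_W\,dx$. The first assertion follows from Lemma \ref{l:41} (1). By \eqref{:52},
\[
\Delta(B)=\lim_m\lim_n\int_{B\times\SSS}\sigma_{n,W_m}^2\,d\mu^{n,[1]} .
\]
The measures have bounded mass and the family $\sigma^2_{n,W}$ is uniformly integrable. So this iterated limit vanishes if and only if the corresponding one for $\sigma_{n,W_m}$ does.
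\end{proof}

\section{Proof of Theorem \ref{t:24}}\label{s:6}

We use two standard consequences of martingale convergence. Let $p_m$ and $q_m$ be the densities of two finite measures $p$ and $q$ on an increasing, generating sequence of $\sigma$-fields. If $p$ and $q$ are mutually singular, then $\int\sqrt{p_mq_m}\to0$. In general, $p_m/q_m$ converges $q$-a.e.\ to the density of the absolutely continuous part of $p$.

\medskip\noindent\emph{Proof that \textup{(i)} implies \textup{(ii)}.}
Let $B$ be an open window. The measure $\mu$ is carried by $\{\sss(B)\ge N\}$. Deleting two particles in $B$ does not change $N$. So the restriction of $\mu^{[2]}$ to $B^2\times\SSS$ is carried by $\{\sss(B)\le N-1\}$. Let $B\uparrow S$. \qed

\medskip\noindent\emph{Proof that \textup{(ii)} implies \textup{(iii)}.}
For fixed $W$ and $\yy$, write $J_W(x,x'|\yy)=(v(x),v(x'))$, where $v$ is a smooth map into a Hilbert space. Let $|v\wedge v'|^2=|v|^2|v'|^2-|(v,v')|^2$. Then $D_W(x|\yy)=\sum_{i=1}^d|v(x)\wedge\partial_iv(x)|^2$. By \eqref{:43},
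\begin{equation}\label{:61}
\begin{aligned}
A_W(x,x')&:=\int|v(x)\wedge v(x')|\,\lambda_W(d\yy)\\
&=\int\sqrt{J_W(\yy)\,J_W((x,x')|\yy)}\,\lambda_W(d\yy).
\end{aligned}
\end{equation}
This is the Hellinger affinity, in the window $W$, of $\mu$ and $\mu^{[2]}$ at $(x,x')$.

Let $\ell$ be a finite linear combination of evaluations of derivatives. By \eqref{:42}, $\int|\ell v|^2d\lambda_W=(\ell\otimes\bar\ell)K$, which does not depend on $W$. The Schwarz inequality then shows that $A_W$ is locally Lipschitz, uniformly in $W$. By (ii), $A_{W_m}\to0$ in $L^1_{\rm loc}(S^2)$. Hence the convergence is locally uniform.

Put $r_i=v(x+\varepsilon e_i)-v(x)-\varepsilon\partial_iv(x)$, where $e_i$ is the $i$th coordinate vector. Then $\int|r_i|^2d\lambda_W\le C\varepsilon^4$, uniformly in $W$ and $x\in B$. Also
\[
\varepsilon\,|v(x)\wedge\partial_iv(x)|\le|v(x)\wedge v(x+\varepsilon e_i)|+|v(x)||r_i| .
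\]
Integrating in $\yy$ and summing over $i$ gives
\[
H_W(x)\le\varepsilon^{-1}\sum_iA_W(x,x+\varepsilon e_i)+C\varepsilon\qquad(x\in B).
\]
Let $W\uparrow S$ and then $\varepsilon\to0$. Lemma \ref{l:52} yields $\Delta(B)=0$. \qed

\bigskip

From now on $K$ is real analytic. Let $B$ be an open window or the empty set, and let $k\ge1$. For $W_m\supset B$, define random kernels on $S^k\times S^k$ by
\begin{equation}\label{:62}
P^{B,k}_m(\bx,\bx')=\frac{J_{W_m}(\bx,\bx'|\pi_{W_m\setminus B}\sss)}{J_{W_m\setminus B}(\pi_{W_m\setminus B}\sss)} .
\end{equation}
The next lemma is proved in Section \ref{s:8}.

\begin{lem}\label{l:61}
For $\mu$-a.e.\ $\sss$, $P^{B,k}_m$ converges locally uniformly, with all derivatives, to a real analytic positive semidefinite kernel $P^{B,k}$.
\end{lem}

Put $G_m=P^{\emptyset,1}_m$ and $G=P^{\emptyset,1}$. By \eqref{:43},
\[
\frac{J_{W_m}(\bx|\pi_{W_m}\sss)}{J_{W_m}(\pi_{W_m}\sss)}=\det[G_m(x_i,x_j)].
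\]
Therefore
\begin{equation}\label{:63}
\det[G(x_i,x_j)]_{1\le i,j\le l}
\end{equation}
is the density of the absolutely continuous part of $\mu^{[l]}$ with respect to $d\bx\times\mu$.

\begin{lem}\label{l:62}
Let $r\in\{0,1\}$. Suppose that $G$ has rank at most $r$ almost surely. Then $\mu$ is number rigid if $r=0$, and almost rigid if $r=1$.
\end{lem}

\begin{proof}
Fix an open window $B$. Given $\pi_{W_m\setminus B}\sss$, the $k$-particle part of the law of $\pi_B\sss$ has density $P^{B,k}_m(\bx,\bx)/k!$ on $B^k$. By martingale convergence and Lemma \ref{l:61}, its density given $\pi_{B^c}\sss$ is $p_k(\bx)/k!$, where $p_k(\bx)=P^{B,k}(\bx,\bx)$. Let $p_0$ be the conditional probability that $B$ is empty. Each $p_k$ is analytic on the connected set $S^k$. So it is either identically zero or positive almost everywhere.

Suppose that, for some $k\ge0$ and $l>r$, both $p_k$ and $p_{k+l}$ are nonzero on a set $E$ of outside configurations of positive probability. Let $\nu$ be the law of $\pi_{B^c}\sss$. Consider the set
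\[
\{(\bx,\sss)\,;\ \bx\in B^l,\ \sss(B)=k,\ \pi_{B^c}\sss\in E\},
\]
and let $\bz\in B^k$ enumerate $\pi_B\sss$. With respect to $d\bx\,d\bz\,d\nu/k!$, the measures $\mu^{[l]}$ and $d\bx\times\mu$ have densities $p_{k+l}(\bx,\bz)$ and $p_k(\bz)$ on this set. Both are positive almost everywhere. Hence $\mu^{[l]}$ has a nonzero absolutely continuous part. This is impossible, because \eqref{:63} vanishes for $l>r$.

Thus $\{k\,;\,p_k\not\equiv0\}$ has diameter at most $r$ almost surely. Take $N$ to be its minimum.
\end{proof}

\noindent\emph{Proof that \textup{(iii)} implies \textup{(i)}.}
Write $G(x,x')=(v(x),v(x'))$ with $v$ smooth. The expression \eqref{:45}, formed from $G_m$, equals $D_{W_m}(x|\yy)/J_{W_m}(\yy)^2$ with $\yy=\pi_{W_m}\sss$. Its square root has $\mu$-expectation at most $H_{W_m}(x)$. By Lemma \ref{l:52} and Fatou's lemma, almost surely $v\wedge\partial_iv=0$ on $S$ for all $i$.

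If $v$ is not identically zero, its direction is therefore constant on some ball $B$. The analytic function $G(x,x)G(x',x')-|G(x,x')|^2$ vanishes on $B\times B$, and hence on the connected set $S\times S$. So $G$ has rank at most one, and Lemma \ref{l:62} applies. \qed

\medskip\noindent\emph{Proof of the last assertion.}
Suppose that $\mu$ is ergodic and that (ii) holds. Let $Z(x,\sss)=G(x,x)$, and let $E=\{\sss\,;\,\int Z(x,\sss)\,dx>0\}$. By \eqref{:63}, $Z$ is the density of the absolutely continuous part of $\mu^{[1]}$. A diffeomorphism that preserves $\mu$ preserves $\mu^{[1]}$ and the null sets of $dx\times\mu$. So $E$ is invariant modulo null sets, and $\mu(E)$ is $0$ or $1$.

Applying the definition of the Campbell measure twice gives
\[
\mu^{[2]}(dx\,dx'\,d\sss)\ge Z(x,\sss)\,Z(x',\sss+\delta_x)\,dx\,dx'\,\mu(d\sss).
\]
If $\mu(E)=1$, then $\sss+\delta_x\in E$ for $\mu^{[1]}$-a.e.\ $(x,\sss)$, so the right-hand side is a nonzero measure. This contradicts (ii). Hence $\mu(E)=0$ and $G=0$ almost surely. Lemma \ref{l:62} shows that $\mu$ is number rigid. Conversely, number rigidity implies (i). \qed

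\section{Appendix: Proof of Lemma \ref{l:51}}\label{s:7}

We claim that there is a function $\varepsilon(M)\to0$ such that, for every $u$ in the Sobolev space $H^2(B)$,
\begin{equation}\label{:71}
\int_B1_{\{|\nabla u|>M|u|\}}|\nabla u|^2\,dx\le\varepsilon(M)\,\|u\|^2_{H^2(B)} .
\end{equation}
Otherwise there are $M_k\to\infty$ and $u_k$ of norm one for which the left-hand side stays above a positive constant. By Rellich's theorem, a subsequence converges to some $u$ in $H^1(B)$, and $u_k$ and $\nabla u_k$ converge almost everywhere. The indicator functions tend to $0$ almost everywhere on $\{u\ne0\}$, and $\nabla u=0$ almost everywhere on $\{u=0\}$. So the integrals tend to $0$, which is a contradiction.

Apply \eqref{:71} to $u=\Psi_n(\cdot,\bz)$, multiply by $n$, and integrate over $\bz\in S^{n-1}$. The left-hand side becomes the integral in Lemma \ref{l:51}. By \eqref{:32}, the right-hand side is at most $C\varepsilon(M)$ with $C$ independent of $n$. \qed

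\section{Appendix 2: Proof of Lemma \ref{l:61}}\label{s:8}

Write $P_m=P_m^{B,k}$ and $Q(\bx,\bx')=K[\bx;\bx']$. Let $\ell$ be a finite linear combination of evaluations of derivatives. By Lemma \ref{l:41}, $(\ell\otimes\bar\ell)P_m$ is a nonnegative supermartingale for the filtration $\sigma(\pi_{W_m\setminus B}\sss)$, and its mean is at most $(\ell\otimes\bar\ell)Q$. By polarization, each derivative of $P_m$ at each fixed point converges almost surely.

Fix $\bx\in S^k$. Since $Q$ is analytic, there is $C=C(\bx)$ such that
\[
\partial^\gamma\partial'^\gamma Q(\bx,\bx)\le C^{|\gamma|+1}(\gamma!)^2\quad\text{for all multi-indices }\gamma .
\]
The maximal inequality gives
\[
\mu\Big(\sup_m\partial^\gamma\partial'^\gamma P_m(\bx,\bx)>(2C)^{|\gamma|}(\gamma!)^2\Big)\le C\,2^{-|\gamma|}.
\]
The right-hand side is summable in $\gamma$. Apply the Borel--Cantelli lemma at two points $\bx$ and $\bx'$, and use the Schwarz inequality for positive semidefinite kernels. We obtain, almost surely,
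\[
\sup_m|\partial^\gamma\partial'^{\gamma'}P_m(\bx,\bx')|\le C_\sss\,(2C(\bx))^{|\gamma|/2}(2C(\bx'))^{|\gamma'|/2}\,\gamma!\,\gamma'!
\]
for all $\gamma,\gamma'$, with a finite random constant $C_\sss$.

Thus the Taylor series of $P_m$ at $(\bx,\bx')$ converge, uniformly in $m$, on a polydisc whose radius is not random. Each $P_m$ is analytic, so it agrees with its series on the real part of this polydisc, once the latter is small enough to lie in $S^k\times S^k$. The coefficients converge almost surely. Hence $P_m$ converges there, with all derivatives, to an analytic function. Countably many such sets cover $S^k\times S^k$, and positivity passes to the limit. \qed

\end{document}
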